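\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
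\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{M\"obius characterization of the boundary at infinity
of rank one symmetric spaces without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo and Schroeder showed that a compact Ptolemy space with a circle and
many space inversions is the boundary of a rank one symmetric space. We remove
compactness. Let $X$ be a complete separable Ptolemy space which has space
inversions and in which any two points lie on a Ptolemy circle. Then $X$ is
M\"obius equivalent to the boundary at infinity of a real, complex or
quaternionic hyperbolic space of finite or infinite dimension, or of the
octonionic hyperbolic plane. If the inversions depend continuously on the
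center, then one circle is enough and separability is not needed.
\end{abstract}

\section{Introduction}

A M\"obius space is a set $X$ with a class of metrics that share their
cross-ratios. It is a Ptolemy space if these metrics satisfy the Ptolemy
inequality. The boundary at infinity of a ${\rm CAT}(-1)$ space is an example
\cite{FS1}. A Ptolemy circle is a subset M\"obius equivalent to
$\wh\R=\R\cup\infty$. Sending a point $\om$ to infinity makes
$X_\om=X\setminus\om$ a metric space, unique up to scale. The nonempty metric
spheres about $o$ in $X_\om$ are called the spheres between $o$ and $\om$.
As in \cite{BS}, a {\em space inversion} for $\om$, $o$ and such a sphere $S$ is
a M\"obius involution of $X$ which has no fixed point, exchanges $\om$ and $o$,
and leaves invariant $S$ and each Ptolemy circle through $\om$, $o$.
We consider the following properties.

\smallskip\noindent
(E) $X$ contains a Ptolemy circle.

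\noindent
(E$^+$) $X$ has more than one point, and any two points lie on a Ptolemy circle.

\noindent
(I) For all distinct $\om$, $o$ and every sphere between them there is at
least one space inversion.
\smallskip

Buyalo and Schroeder \cite[Theorem~1.1]{BS} proved that a {\em compact} Ptolemy
space with (E), (I) and unique inversions is the boundary of a rank one symmetric
space of non-compact type. The round spheres are characterized in
\cite{FS2,Sm}, and invariant metrics on the known boundaries are studied in
\cite{PS}. The strongest result in this direction that we know is due to Freeman and Le~Donne
\cite{FL}: a connected, complete, {\em locally compact} space with a 2-transitive M\"obius
group is a snowflake of such a boundary. Compactness is used throughout these
classifications. It produces parallel lines and shifts, bounds the dimension, and
makes the theory of locally compact groups available.

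Hyperbolic spaces of infinite dimension also have central symmetries, and their
boundaries satisfy (E$^+$) and (I). They appear in Duchesne's classification
\cite{Du}, which starts from a Riemannian manifold. Our main result says that
M\"obius geometry alone singles them out, with no assumption of compactness,
dimension or smoothness.

\begin{thm}\label{thm:main}
Let $X$ be a complete separable Ptolemy space with properties (E$^+$) and (I).
Then $X$ is M\"obius equivalent to the boundary at infinity, with its canonical
M\"obius structure, of a separable hyperbolic space over $\R$, $\C$ or $\Ha$ of
finite or infinite dimension, or of the hyperbolic plane over $\Oc$.
\end{thm}

Separability can be traded for pointwise continuity of the inversions, and then a
single circle suffices.

\begin{thm}\label{thm:cont}
Let $X$ be a complete Ptolemy space with properties (E) and (I). Assume that for
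some $\om$ the inversions $\phi_{x,r}$ for $\om$, $x\in X_\om$ and the sphere of
radius $r$ about $x$ can be chosen so that $x\mapsto\phi_{x,r}(y)$ is continuous
for all $r>0$, $y\in X$. Then the conclusion of Theorem~\ref{thm:main} holds, with a
hyperbolic space that need not be separable.
\end{thm}

The boundaries in question have the following explicit form. Let $F\ne0$ be a
Hilbert space over $\K=\R$, $\C$ or $\Ha$ with Hermitian product $(x|y)$, or let
$F=\K=\Oc$ and $(x|y)=\bar xy$. The Heisenberg group $\Heis(F)=F\times\im\K$ has the product
$$(x,\zeta)(x',\zeta')=(x+x',\zeta+\zeta'+2\im(x|x'))$$
and the left invariant Kor\'anyi metric in which $(x,\zeta)$ is at distance
$(|x|^4+|\zeta|^2)^{1/4}$ from the identity. Then $\Heis(F)\cup\infty$ is the
boundary of the $\K$-hyperbolic space of dimension $\dim_\K F+1$. It satisfies
(E$^+$), (I) and the continuity condition, so both theorems are characterizations.

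\begin{rem}
For compact $X$, properties (E) and (I) imply (E$^+$): contract a circle through
$\om$ towards $x$ by homotheties of $X_\om$ and pass to a limit. Thus
Theorem~\ref{thm:main} contains the theorem of \cite{BS}. Completeness is needed,
as incomplete inner product spaces show. Our proof uses (E$^+$) only through (E)
and the fact that the circles through one point cover a nonmeager set. We do not know whether
(E) alone suffices in Theorem~\ref{thm:main}, or whether separability can be
dropped from it.
\end{rem}

The proof has two parts. In Sections~\ref{sect:regular}--\ref{sect:second} we use Baire
category and an ultrapower to show that distance functions have bounded second
derivatives along circles. This implies that a circle depends H\"older continuously on a
point and a direction, which replaces compactness. In
Sections~\ref{sect:holonomy} and \ref{sect:subspaces} we transport directions along
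circles and differentiate the holonomy. This gives a curvature tensor on a Hilbert
space. We show that every finite set of vectors lies in a finite dimensional invariant subspace,
and that these subspaces integrate to locally compact pieces of $X$. The pieces are
identified by the theorem of \cite{FL}, so we do not reprove the compact case.

The duality between distance and Busemann functions, the slope, and the base of
$X_\om$ are taken from \cite{BS}. The doubling argument for the holonomy is in the
spirit of Gleason's work on Hilbert's fifth problem. The algebra at the end follows
the pattern of Kantor triple systems and uses the duality principle of \cite{Ra}
and the $J^2$-condition of \cite{CDKR}.

\tableofcontents

\section{M\"obius structures and Ptolemy spaces}\label{sect:prelim}

We collect the elementary facts that we need, see also \cite[Section~2]{BS}.

\subsection{Metrics and automorphisms}

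We write $|xy|$ or $\dist(x,y)$ for the metric of $X_\om$. For $p\in X_\om$ we give
$X_p$ the inverted metric
$$|xy|_p=\frac{|xy|}{|xp||yp|},\qquad |x\om|_p=\frac1{|xp|}.$$
Fix $o\in X_\om$. Then $d(x,y)=|xy|(1+|xo|)^{-1}(1+|yo|)^{-1}$ extends to a bounded
metric of the M\"obius structure. We call $X$ complete, or separable, if $(X,d)$ is.
This holds if and only if it holds for $X_\om$.

Let $G$ be the group of M\"obius automorphisms with the topology of pointwise
convergence. An automorphism fixing $\om$ is a similarity of $X_\om$. One that exchanges
$\om$ and $o$ satisfies $|\phi(x)\phi(y)|=r^2|xy|_o$, and we call $r$ its radius.

Every $g\in G$ satisfies $d(gx,gy)=\la(x)\la(y)d(x,y)$ for some function $\la$. One
computes $\la(x)$ from the triangle formed by $x$ and any two other points. It follows
that automorphisms which keep three given points uniformly separated are uniformly
bi-Lipschitz for $d$. Hence $G$ is a topological group acting continuously. If $X$ is
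complete with a countable dense set $D$, then $g\mapsto(g|_D,g^{-1}|_D)$ embeds $G$ as a
locally closed subset of $X^D\times X^D$, so $G$ is Polish.

\subsection{Circles and space inversions}\label{subsect:inversions}

Circles are parameterized by M\"obius embeddings $\ga:\wh\R\to X$. A {\em Ptolemy line}
in $X_\om$ is an isometric embedding $c:\R\to X_\om$; with $c(\infty)=\om$ it is a Ptolemy circle.
By the Ptolemy inequality, distance functions are convex along Ptolemy lines. Being a line in an
inverted metric, every Ptolemy circle is locally rectifiable in $X_\om$.

Assume (E) and (I). Then $G$ is transitive, so every point lies on a Ptolemy circle, and all
small spheres about $x\in X_\om$ are nonempty. The product of inversions of radii $r$, $r'$
centered at $x$ is a {\em homothety}, that is, a similarity fixing $x$, with coefficient $(r'/r)^2$. Hence
there are inversions $\phi_{x,r}$ of all radii. Since $\phi_{x,r}$ has no fixed point,
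$$\phi_{x,r}(c(t))=c(-r^2/t)$$
for every Ptolemy line with $c(0)=x$. These maps generate ${\rm PSL}_2(\R)$. So the
stabilizer of a Ptolemy circle induces all its orientation preserving M\"obius maps.

\subsection{The ultrapower}

Fix a nonprincipal ultrafilter and let $X^*$ be the ultrapower of $(X,d)$. It is a
complete Ptolemy space containing $X$, and $X$ is closed in it if $X$ is complete. For $\om\in X$, the space
$X^*_\om$ consists of the ultralimits of bounded sequences in $X_\om$. The ultralimits of
uniformly bi-Lipschitz sequences in $G$ form a group $G^*\supset G$ of M\"obius automorphisms of $X^*$.

\section{Regular families of circles}\label{sect:regular}

\subsection{Definition}

Let $\cC$ be a nonempty family of Ptolemy circles in a Ptolemy space. The words {\em circle}
and {\em line}, used without the name of Ptolemy, refer to members of $\cC$. The
{\em excess} of a line $c$ is
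$$\cE_c(x)=|xc(1)|+|xc(-1)|-2\ge0 .$$
Let $e(\de)\le2\de$ be the supremum of $\cE_c(x)$ over all $\om$, all scalings of the
metric of $X_\om$, all lines $c$ and all $x$ with $|xc(0)|\le\de$. Our first condition is

\smallskip\noindent
(R1) $e(\de)=o(\de)$ as $\de\to0$.
\smallskip

The functions $|xc(\pm T)|-T$ decrease as $T\to\infty$, and the sum of their limits is
nonnegative. By (R1) this sum is zero. Thus there is a {\em Busemann function} $b_c$ with $b_c(c(t))=t$ and
\begin{equation}\label{eq:bus}
0\le|xc(\pm T)|-T\pm b_c(x)\le T\,e(|xc(0)|/T).
\end{equation}
Both $b_c$ and $-b_c$ are convex along lines. So $b_c\circ c'$ is affine for each line $c'$,
and we denote its derivative by $\slope(c,c')$. (The sign is opposite to that of \cite{BS}.)
The class of $b_c$ modulo constants is the {\em direction} of $c$. Lines with the same direction
are {\em parallel}. If $\slope(c,c')=1$, then $c$ and $c'$ are parallel: let $T\to\infty$ in
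$$b_c(c'(T))-|xc'(T)|\le b_c(x)\le b_c(c'(-T))+|xc'(-T)|.$$
The family is {\em regular} if it satisfies (R1) and the following conditions in every $X_\om$.

\smallskip\noindent
(R2) Every line has a parallel through every point.

\noindent
(R3) $\slope(c,c')=\slope(c',c)$ for all lines $c$, $c'$.

\noindent
(R4) For each $\ep>0$ there is $\de>0$ such that, for any lines with $|c(0)c'(0)|\le\de$ and any
$|t|\le\de$, some isometry $k$ of $X_\om$ satisfies $k(c'(s))=c'(s+t)$ for all $s$ and moves
$c(\pm1)$ by at most $\ep$.

\subsection{Two continuity properties}

In the rest of this section $X$ satisfies the assumptions of Theorem~\ref{thm:main} or of
Theorem~\ref{thm:cont}.

\begin{lem}\label{lem:micro}
If $U$ is a neighborhood of $\id$ in $G$ and $o\in X$, then $Uo$ is a neighborhood of $o$.
\end{lem}

\begin{proof}
Effros' theorem \cite{Ef} asserts this for any continuous transitive action of a Polish group on a
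Polish space. In the case of Theorem~\ref{thm:cont}, $\phi_{x,1}\phi_{o,1}$ maps $o$ to $x$ and
tends to $\id$ as $x\to o$ in $X_\om$. By transitivity the claim holds at all points.
\end{proof}

\begin{lem}\label{lem:coherent}
There are a point $\om$, a Ptolemy line $c_0$ in $X_\om$, and a choice of the inversions
$\phi_{x,r}$ with the following property, where $o=c_0(0)$ and $\si_0=c_0(\wh\R)$. For each $\ep>0$
there is $\de>0$ such that every line $c$ of the family $G\si_0$ in $X_\om$ with $|c(0)o|<\de$ is a
pointwise limit of Ptolemy lines $\ell$ for which $x=\ell(0)$ satisfies
\begin{equation}\label{eq:good}
\dist\big(\phi_{x,r}(c_0(\pm1)),c_0(\mp r^2)\big)<\ep\qquad\text{for }r=1,\sqrt2 .
\end{equation}
\end{lem}

\begin{proof}
In the case of Theorem~\ref{thm:cont} take any $c_0$, and $\ell=c$. In the case of
Theorem~\ref{thm:main} let $\cL$ be the Polish space of Ptolemy lines in $X_\om$, and put
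${\rm ev}(c)=c(0)$. Let $\cL_0$ consist of those $c$ for which ${\rm ev}(U)$ is nonmeager for every
neighborhood $U$ of $c$. This set is invariant under isometries of $X_\om$ and reversal of the
parameter.

Choose the $\phi_{x,r}$ arbitrarily. For every $x$ in the nonmeager set ${\rm ev}(\cL)$ choose a Ptolemy line
$\ell_x$ with $\ell_x(0)=x$, and put
$$\Psi(x)=(\ell_x,\phi_{x,1},\phi_{x,\sqrt2})\in\cL\times G\times G .$$
For any set $A$, all points of $A$ outside a meager set have a neighborhood in which $A$ is everywhere
nonmeager, that is, nonmeager in each nonempty open subset. Apply this to the preimages of a countable
base. We find a point $o$ such that the preimage of each neighborhood of $\Psi(o)$ is everywhere
nonmeager in some ball about $o$. Put $c_0=\ell_o$. Then $c_0\in\cL_0$. By
sect.~\ref{subsect:inversions}, every line of $G\si_0$ in $X_\om$ is, up to reversal, the image of $c_0$
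under an isometry, so it belongs to $\cL_0$.

The set $A$ of all $x$ with \eqref{eq:good} is everywhere nonmeager in some ball $B_\de(o)$. Let
$c\in\cL_0$ and $c(0)\in B_\de(o)$, and let $U$ be a small open neighborhood of $c$. The set
${\rm ev}(U)\subset B_\de(o)$ is nonmeager and analytic. Analytic sets have the Baire property
\cite[21.6]{Ke}, so it is comeager in some open set. Hence it meets $A$.
\end{proof}

\subsection{A regular family in the ultrapower}

\begin{pro}\label{pro:regular}
The family $\cC^*=G^*\si_0$ in $X^*$ is regular. Each of its lines in $X^*_\om$ is an
ultralimit of lines of $G\si_0$ in $X_\om$.
\end{pro}

\begin{proof}
Up to reversal, $G^*$ is transitive on parameterized circles of $\cC^*$. So in (R1)--(R4) we may take
$c=c_0$ in $X^*_\om$. Up to reversal, any line in $X^*_\om$ is $g\circ c_0$, where $g=\lim g_n$ fixes
$\om$. By Lemma~\ref{lem:micro} there are $u_n\in G$ which map $\om$ to $g_n^{-1}\om$ and tend to $\id$ on
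$\si_0$ along the ultrafilter. Then $g_nu_n\circ c_0$ are lines in $X_\om$, after rescaling their
parameters by factors tending to 1. This proves the last claim.

(R1). Let $\ep>0$ and let $x\in X^*$ be close enough to $o$. By Lemma~\ref{lem:micro} there is a circle
$\ga$ with $\ga(0)=x$ such that $\ga(t)$ is $\ep$-close to $c_0(t)$ in $X^*_x$ for $t=\pm1,\infty$. In
$X^*_x$ it is a line, on which $\ga(\infty)$ is the midpoint of $\ga(\pm1)$. By convexity,
$2|o\om|_x\le|oc_0(1)|_x+|oc_0(-1)|_x+4\ep$, that is,
$$2\le|xc_0(1)|^{-1}+|xc_0(-1)|^{-1}+4\ep|ox| .$$
Since $|xc_0(\pm1)|=1+O(|ox|)$, this gives $\cE_{c_0}(x)\le4\ep|ox|+O(|ox|^2)$.

(R2). Let $x=\lim x_n$ with $x_n$ bounded in $X_\om$. Let $h_n$ be a homothety at $o$ with coefficient
$1/n$. Choose $u_n\in G$ with $u_no=h_nx_n$, $u_nc_0(1)\to c_0(1)$ and $u_n\om\to\om$. Put
$\ga_n=h_n^{-1}u_nh_n\circ c_0$. Then $\ga_n(0)=x_n$. In $X_{x_n}$ the points $\ga_n(n)$, $\ga_n(\infty)$
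are within $o(1/n)$ of $c_0(n)$, $\om$ respectively. So $s\mapsto\ga_n(1/s)$ is a geodesic of speed
$1+o(1)$ in $X_{x_n}$, and $c'=\lim\ga_n$ is a line with $c'(0)=x$. For $y_n=\ga_n(1)$ we obtain
$$|y_nc_0(n)|_{x_n}=|y_n\om|_{x_n}-|c_0(n)\om|_{x_n}+o(1/n).$$
This means that $|x_nc_0(n)|-|y_nc_0(n)|=|x_ny_n|+o(1)\to1$. By \eqref{eq:bus}, $\slope(c_0,c')=1$.

For the remaining conditions take ultralimits in Lemma~\ref{lem:coherent}. If $|c'(0)o|<\de$, we get
automorphisms $\phi_r\in G^*$, $r=1,\sqrt2$, with $\phi_r(c'(t))=c'(-r^2/t)$ which send $c_0(\pm1)$ to within
$\ep$ of $c_0(\mp r^2)$.

(R3). Slopes are scale invariant, so we may assume that $|c'(0)o|$ and $\ep$ are as small as we like. We have
$$\dist\big(\phi_1(c_0(1)),c'(-T)\big)=T\,|c_0(1)c'(1/T)|\,/\,|c_0(1)c'(0)| .$$
Fix $T$ and let $|c'(0)o|,\ep\to0$. By \eqref{eq:bus}, up to errors $O(Te(2/T))+o(1)$, the left side is
$T-\slope(c',c_0)$ and the right side is $T-\slope(c_0,c')$. Now let $T\to\infty$.

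(R4). The homothety $h=\phi_{\sqrt2}\phi_1$ acts on $c'$ by $s\mapsto2s$ and sends $c_0(\pm1)$ to within
$O(\ep)$ of $c_0(\pm2)$. Let $h'$ be the homothety obtained in the same way at $c'(2t)$. Then $k=h'^{-1}h$ is an
isometry, acts on $c'$ by $s\mapsto s+t$, and moves $c_0(\pm1)$ by $O(\ep)$.
\end{proof}

\section{The base and transport of directions}\label{sect:base}

In this section $X$ is any Ptolemy space with a family $\cC$ satisfying (R1)--(R3). By (R2), any two
points lie on a circle. From now on $C$ denotes various constants which depend only on the family.

\subsection{Tangent lines and arcs}

\begin{lem}\label{lem:dual}
Let $\ga$ be a circle with $\ga(0)=p\in X_\om$ and unit speed at $p$. Let $b$ be the Busemann function of the
line $s\mapsto\ga(-1/s)$ in $X_p$. Then for $y\ne p$
$$\tfrac d{dt}\ln|\ga(t)y|\,\big|_{t=0}=b(y)-b(\om).$$
\end{lem}

\begin{proof}
We have $|\ga(t)y|=|py|\,|\ga(t)y|_p/|\ga(t)\om|_p$. By \eqref{eq:bus},
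$|t|\,|\ga(t)y|_p=1+tb(y)+o(t)$, and the same holds with $\om$ in place of $y$.
\end{proof}

Let $c$, $\ell$ be lines with $c(0)=\ell(0)=p$. By \eqref{eq:bus},
$|c(t)\ell(1)|=1-t\slope(\ell,c)+o(t)$. Comparing with the lemma, we see that the two circles have the same
slope in $X_\om$ and in $X_p$.

A {\em tangent line} to a circle $\ga$ at $p$ is a line $c$ in $X_\om$ through $p$ which is parallel to $\ga$
in $X_p$. It exists by (R2). By the lemma, distance functions have the same derivative at $p$ along $\ga$ and
$c$. So do Busemann functions. Indeed, each of them is, up to a constant, $b_\ell$ for a line with $\ell(0)=p$, and
$b_\ell(x)=1-|x\ell(1)|+o(|xp|)$.

A {\em path} is a concatenation of finitely many arcs of circles in $X_\om$, segments of lines included.

\begin{lem}\label{lem:arc}
If $\de=|xc(0)|$ is small, then $c(-1)$ is joined to $x$ by an arc of length at most $1+b_c(x)+Ce(2\de)$.
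Consequently there is $\kappa\ge1$ such that any $x,y\in X_\om$ are joined by a path of length at most
$\kappa|xy|$.
\end{lem}

\begin{proof}
Put $a=c(-1)$. In $X_a$ the circle $c$ is a line $\wt c$ with $\wt c(-1)=\om$ and $\wt c(0)=c(0)$. Let $b$ be its
Busemann function and $\ga$ a parallel with $\ga(0)=x$. Then $|\ga(s)\om|_a\ge1+b(x)+s$. So the length of
$\ga([0,\infty])$ in $X_\om$ is
$$\int_0^\infty|\ga(s)\om|_a^{-2}\,ds\le\frac1{1+b(x)} .$$
By \eqref{eq:bus}, $1+b(x)\ge|x\om|_a-e(2\de)=|xa|^{-1}-e(2\de)$ and $|xa|\le1+b_c(x)+e(\de)$. This gives the first
claim. For the second, rescale so that $|xy|$ is a fixed small number, take $c(0)=y$, and add the segment $c([-1,0])$.
\end{proof}

\subsection{The base is a Hilbert space}

We denote by $\|f\|$ the Lipschitz constant of $f$, a norm on Lipschitz functions modulo constants.

\begin{lem}\label{lem:affine}
Let $f:X_\om\to\R$ be Lipschitz. Assume that $f$ is differentiable along every circle, and that its derivative
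with respect to arclength is a function $\la(v)$ of the direction $v$ of the tangent line. Let $\La=\sup\la$. If
$\la(v_n)\to\La$, then $\|f-\La v_n\|\to0$.
\end{lem}

\begin{proof}
Note that $\La\ge0$. Given $x$, $y$, rescale the metric and $f$ by one factor so that $|xy|=\de$. Let $c$ be a line
with $c(0)=y$ and direction $v$. Lemma~\ref{lem:arc} gives
$f(x)-f(c(-1))\le\La(1+b_c(x)+Ce(2\de))$, while $f(y)-f(c(-1))=\la(v)$. Subtract, and use the symmetry in $x$, $y$. We get
$$\|f-\La v\|\le\big(\La-\la(v)+C\La e(2\de)\big)/\de$$
for every small $\de$. The claim follows from (R1).
\end{proof}

Let $V=V_\om$ be the closed linear span of the directions in $X_\om$.

\begin{pro}\label{pro:hilbert}
$V$ is a Hilbert space, the scalar product of two directions is their slope, and the directions are dense in the unit sphere.
\end{pro}

\begin{proof}
By (R3) the slope extends to a symmetric bilinear form on the span of the directions. For $f$ in this span,
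$\ip f\cdot$ is continuous, and Lemma~\ref{lem:affine} applies with $\la(v)=\ip fv$. Hence $\|f\|=\La$ and
$\ip ff=\lim\La\ip f{v_n}=\La^2$.
\end{proof}

Fix $o\in X_\om$. The projection $\pi=\pi_\om:X_\om\to V$ is defined by $\ip v{\pi(x)}=v(x)-v(o)$. It is
1-Lipschitz. Rescaling the metric does not change the Hilbert space of directions and multiplies $\pi$ by the same factor.

\subsection{Transport}

An oriented circle through $p$ and $q$ has a direction in $V_p$ and a direction in $V_q$. Since slopes at $p$ and $q$
agree, this correspondence extends to an isometric isomorphism $\tau_{pq}:V_q\to V_p$, with $\tau_{qp}=\tau_{pq}^{-1}$. For
distinct $p,q\in X_\om$ put
$$A(p,q)=\tau_{\om p}\tau_{pq}\tau_{q\om}\in O(V),\qquad
\xi(p,q)=\tau_{\om p}\big(\pi_p(q)-\pi_p(\om)\big)\in V .$$
Then $A(q,p)=A(p,q)^{-1}$, $|\xi(p,q)|\le1/|pq|$, and $|\xi(p,q)-\xi(p,q')|\le|qq'|_p$. On a line $c$ with
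direction $v$ we have $A(c(s),c(t))v=v$ and $\xi(c(s),c(t))=v/(s-t)$.

The {\em velocity} of a circle at a point is its speed times the direction of the tangent line. It is the derivative
of the projected curve. We say that $f$ has gradient $\nabla f(p)\in V$ if its derivative along any circle with velocity
$u$ at $p$ is $\ip{\nabla f(p)}u$. Lemma~\ref{lem:dual} says that
$$\nabla_p\ln|pq|=\xi(p,q).$$
If $q$ moves with velocity $w$ in $X_\om$, then it has velocity $\tau_{pq}\tau_{q\om}w/|pq|^2$ in $X_p$. Therefore
\begin{equation}\label{eq:mixed}
\tfrac d{dt}\,\xi(p,q(t))=A(p,q)w/|pq|^2 .
\end{equation}

\section{Second order estimates}\label{sect:second}

\subsection{The excess is quadratic}

\begin{pro}\label{pro:quadratic}
For a regular family, $e(\de)\le C\de^2$.
\end{pro}

\begin{proof}
For a line $c$ with $c(0)=p\ne y$ put
$$S_c(h;y)=|yc(h)|+|yc(-h)|-2|yp| .$$
In the metric $h|\cdot\cdot|_p$ the circle $c$ is a line through $\om$, the point $y$ is at distance $h/|py|$ from $\om$,
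and $S_c(h;y)/|py|$ is the excess of $y$. Hence
\begin{equation}\label{eq:S}
0\le S_c(h;y)\le|py|\,e(h/|py|).
\end{equation}
A nonnegative convex differentiable function on $\R$ satisfies
\begin{equation}\label{eq:convex}
h|f'(0)|\le f(0)+\big(f(h)+f(-h)-2f(0)\big).
\end{equation}
Apply this with $h=\de\le1/4$ to $\cE_c$ along the lines through a point $x$ with $|xc(0)|\le\de$. By \eqref{eq:S},
$|\nabla\cE_c(x)|\le5e(2\de)/\de$. Returning to $S_c$ through the inverted metric, we get
\begin{equation}\label{eq:gradS}
|\nabla_yS_c(h;y)|\le6e(2h/|py|)\qquad\text{for }h\le|py|/4 .
\end{equation}

Put $M=4\kappa^3$ and $\ep=1/(800\kappa^2M)$. Let $\de_1\le1/10$ correspond to $\ep$ in (R4). Consider lines $c$, $\ell$
with $|c(0)\ell(0)|\le\de_1$, a point $q=c(\pm1)$, and $h\le\de_1$. The second differences of $t\mapsto|q\ell(t)|$ with step
$h$ at the points $t=jh\in[0,\de_1]$ form a telescoping sum, which is at most $2h$. So at one such $t$ the second
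difference is at most $2h^2/\de_1$. Let $k$ be the isometry of (R4) which shifts $\ell$ by $t$. Then
$S_\ell(h;q)=S_{\ell(t+\cdot)}(h;kq)$. Integrating \eqref{eq:gradS} along a path from $q$ to $kq$ of length at most
$\kappa\ep$, we find
$$S_\ell(h;q)\le2h^2/\de_1+6\kappa\ep\,e(4h).$$

Now let $\de\le\de_1/M$ and $h=M\de$. The last bound and \eqref{eq:convex} estimate $\nabla\cE_c$ on the ball of radius
$\kappa\de$ about $c(0)$. Integration along paths starting at $c(0)$ gives
$$e(\de)\le\frac\kappa M\Big(e(\kappa\de)+4M^2\de^2/\de_1+12\kappa\ep\,e(4M\de)\Big).$$
For $g(\de)=e(\de)/\de^2$ this implies $g(\de)\le C+\frac14g(\kappa\de)+\frac14g(4M\de)$. Since $g(\de)\le2/\de$, the supremum
of $g$ over $[\de,\infty)$ is finite, and the inequality bounds it independently of $\de$.
\end{proof}

\subsection{Stability of lines}

Assume now (R2), (R3) and $e(\de)\le C\de^2$. We record two consequences.

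By \eqref{eq:S} and \eqref{eq:gradS}, the functions $r(t)=|yc(t)|$ and $r(t)\xi(y,c(t))$ have second differences
$O(h^2/r)$ and $O(h^2/r^2)$. So they are locally $C^{1,1}$ where $r>0$, and by \eqref{eq:mixed}
\begin{equation}\label{eq:taylor}
\xi(y,c(h))-\xi(y,p)=h\,\frac{A(y,p)v}{|py|^2}+O\Big(\frac{h^2}{|py|^3}\Big),\qquad |h|\le|py|/4,
\end{equation}
where $p=c(0)$ and $v$ is the direction of $c$.

Next, for a direction $v$, apply \eqref{eq:convex} and \eqref{eq:S} to the nonnegative function
$y\mapsto|yp|+v(y)-v(p)$, and optimize over $h$. This gives
\begin{equation}\label{eq:key}
\big|\nabla_y|yp|+v\big|^2\le C\,\frac{|yp|+v(y)-v(p)}{|yp|}.
\end{equation}

\begin{pro}\label{pro:stability}
There is $\al\in(0,1]$ with the following property. If lines $c$, $c'$ with directions $v$, $v'$ satisfy $|c(0)c'(0)|\le\de$
and $|v-v'|\le\de\le1$, then $|c(t)c'(t)|\le C\de^\al$ for $|t|\le1$.
\end{pro}

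\begin{proof}
By reversal it is enough to treat $t=t_0\in(0,1]$. Let $0\le s\le t_0-2\de$ and $t\ge t_0$. Put $p=c(t)$, $q=c'(s)$,
$u=t-s$ and $r=|pq|$. We have $|b_c(q)-s|\le2\de$ and $r\ge u/2$. Define
$$m=1-\p_tr\ge0,\qquad f=r+b_c(q)-t=\int_t^\infty m\,dt,$$
and put $a=\nabla_q|pq|$, $z=a+A(q,p)v$.

By \eqref{eq:key}, $|a+v|^2\le Cf/r$. Apply \eqref{eq:key} also in $X_p$, to the distance from $\om$ and the direction
$-\tau_{p\om}v$, at the point $q$. The right side becomes $C(1-r\ip{\xi(p,q)}v)=Cm$. Under $\tau_{\om q}\tau_{qp}$ the gradient of
$|\cdot\om|_p=1/|\cdot p|$ becomes $-a$, and $\tau_{p\om}v$ becomes $A(q,p)v$. Hence $|z|^2\le Cm$.

Since $|z-a|=1\ge|a|$, we have $2\ip za\le|z|^2$. Differentiating $m=1-r\ip{\xi(p,q)}v$ by means of \eqref{eq:mixed}, we obtain
\begin{align*}
r\,\p_sm&=-\ip z{v'}+m\ip a{v'}\le\tfrac12|z|^2+|z||a+v'|+m\\
&\le C\Big(m+\sqrt m\,\big(\de+\sqrt{f/r}\,\big)\Big).
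\end{align*}
Let $\mu(s)=\sup_{t\ge t_0}u^2m(s,t)$. As $m$ decreases in $t$, \eqref{eq:bus} gives
$m(s,t)\le2f(s,t/2)/t\le C|qc(0)|^2/t^2$. So $\mu$ is bounded and $\mu(0)\le C\de^2$. Using $m\le\mu/u^2$ and $f\le\mu/u$, we get
$$\p_s(u^2m)\le u^2\p_sm\le C\,\frac{\mu+\de^2}{t_0-s}.$$
Gronwall's inequality gives $\mu(s)\le C\de^2(t_0-s)^{-C}$. Thus for $t=t_0$
$$|c(t_0)c'(t_0)|\le u+r\le2u+2\de+C\de^2u^{-C-1}.$$
Take $u=2\de^\al$ with $\al=1/(C+1)$. If this exceeds $t_0$, the claim follows from the triangle inequality.
\end{proof}

In particular a line is determined by a point and a direction. A circle $\ga$ with unit speed at $p=\ga(0)$ is parallel
in $X_p$ to its tangent line $c$. The rescaled proposition in $X_p$ shows that
\begin{equation}\label{eq:tangent}
|\ga(t)c(t)|=O(|t|^{1+\al}).
\end{equation}

\subsection{Admissible spaces}

We call a complete Ptolemy space with a family $\cC$ {\em admissible} if
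\begin{itemize}
\item (R2) and (R3) hold, and $e(\de)\le C\de^2$;
\item every unit vector of every $V_\om$ is a direction;
\item for all $\om\ne o$ and $r>0$ there is a M\"obius involution which preserves $\cC$ and acts by $c(t)\mapsto c(-r^2/t)$ on every
line in $X_\om$ with $c(0)=o$. We call it an inversion.
\end{itemize}

\begin{pro}\label{pro:admissible}
Let $X$ be as in Theorem~\ref{thm:main} or \ref{thm:cont}, and let $\cC$ be the closure of $G\si_0$ under pointwise convergence
of parameterized circles. Then $(X,\cC)$ and $(X^*,\cC^*)$ are admissible, and the base of $X^*_\om$ is the ultrapower of the base of $X_\om$.
\end{pro}

\begin{proof}
The family $\cC$ is $G$-invariant and contained in $\cC^*$. So it inherits (R3) and the quadratic bound from
Propositions~\ref{pro:regular} and \ref{pro:quadratic}. By \eqref{eq:bus}, Busemann functions and slopes commute with ultralimits of lines.

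Let $c$ be a line in $X_\om$ and $x\in X_\om$. The parallel $c'$ through $x$ in $X^*_\om$ is an ultralimit of lines $c_n$ in $X_\om$. Along a
subsequence, $c_n(0)\to x$ and $\slope(c,c_n)\to1$. By Proposition~\ref{pro:stability} in $X^*$, this subsequence converges pointwise to $c'$.
As $X$ is closed in $X^*$, we get $c'\in\cC$. This proves (R2). Lines through a fixed point whose directions form a Cauchy sequence converge, so by
Proposition~\ref{pro:hilbert} every unit vector is a direction. The inversions are given by (I).

By stability, the lines in $X^*_\om$ through $\lim o_n$ are exactly the ultralimits of lines of $\cC$ through $o_n$. This identifies the base of
$X^*_\om$ with the ultrapower of $V$, shows that all its unit vectors are directions, and shows that $\lim\phi_{o_n,r}$ is an inversion.
\end{proof}

\section{Holonomy and curvature}\label{sect:holonomy}

In this section $X$ is admissible. For $w=tv$ with $|v|=1$, we write $xe^w$ for the point $c(t)$ of the line with $c(0)=x$ and direction $v$.

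\subsection{Broken lines and shifts}

\begin{lem}\label{lem:broken}
There is $n$ such that for all distinct $x,y\in X_\om$ some point $xe^{w_1}\cdots e^{w_n}$ with $|w_i|\le C|xy|$ is within $|xy|/2$ of $y$.
Given a unit vector $w$, each $w_i$ can be taken proportional to $A(z,y)w$, where $z$ is the preceding vertex.
\end{lem}

\begin{proof}
Let $|xy|=1$ and $f(z)=\ip{\xi(y,z)}w$, so that $|f(z)|\le1/|yz|$. Changing the sign of $w$, we assume $f(x)\ge0$. From $z$, move a distance
$\theta|yz|$ in the direction $A(z,y)w$. If the constant $\theta$ is small, then by \eqref{eq:taylor} this increases $f$ by at least $\theta/(2|yz|)$.
After the first such step from $x$ we have $f\ge\theta/2$, so $|yz|\le2/\theta$. Each later step therefore adds at least $\theta^2/4$. Since $f\le2$ as long as
$|yz|\ge1/2$, the number of steps is bounded.
\end{proof}

By iteration, $x$ is joined to $y$ by an {\em infinite broken line} whose $i$th edge has length at most $C|xy|\vartheta^i$, with a fixed $\vartheta<1$.

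A homothety obtained from two inversions at $x$ preserves all lines through $x$, so it preserves all directions. Let $N$ be the group of {\em shifts}, that is,
isometries of $X_\om$ which preserve $\cC$ and all directions. Shifts commute with the maps $x\mapsto xe^w$ and preserve $A$ and $\xi$.

\begin{lem}\label{lem:shifts}
$N$ is simply transitive on $X_\om$, and $k\mapsto ko$ is a homeomorphism.
\end{lem}

\begin{proof}
Quotients of homotheties centered at two points of a line show that $N$ moves any point of the line to any other. By Proposition~\ref{pro:stability} and
Lemma~\ref{lem:broken}, shifts $k_i$ with $k_ix\to x$ for one $x$ converge pointwise to $\id$. In particular the action is free. Given $y$, there are shifts with
$k_io\to y$. Then $k_i^{-1}k_j$ and $k_ik_j^{-1}$ tend to $\id$ as $i,j\to\infty$. So $k_i$ and $k_i^{-1}$ converge pointwise, and $\lim k_i$ is a shift taking $o$ to $y$.
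\end{proof}

We identify $X_\om$ with the topological group $N$. The metric is left invariant, and $xe^w$ is the product of $x$ and $e^w=oe^w$.

\subsection{Holonomy of quadrilaterals}

For four distinct points put
$$\chi(p,p';q,q')=\|\tau_{pq}\tau_{qp'}-\tau_{pq'}\tau_{q'p'}\|,\qquad[p,p';q,q']=\frac{|pp'||qq'|}{|pq||p'q'|}.$$
Thus $\chi$ is the distance from the identity to the transport around the quadrilateral $pqp'q'$. It is symmetric within each pair and under exchange of the pairs, and
it satisfies the triangle inequality in each pair. By the Ptolemy inequality, a small cross-ratio changes only by a bounded factor under these symmetries. For
$q'=\om$ the two quantities are $\|A(p,q)-A(p',q)\|$ and $|pp'|/|pq|$.

For a unit vector $v$ and $p=oe^v$ put $H_v(q)=A(o,p)A(p,q)$. Then $\|H_v(q)-1\|=\chi(p,\om;o,q)$.

\begin{lem}\label{lem:holonomy}
We have $\chi\le C[p,p';q,q']$. For each unit $v$ there is a linear map $\rho(v,\cdot)$ from $V$ to skew-adjoint operators, bounded uniformly in $v$, such that
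\begin{equation}\label{eq:expansion}
A(o,oe^{Tv})A(oe^{Tv},q)=1+T^{-1}\rho(v,\pi(q))+O(T^{-1-\al})
\end{equation}
as $T\to\infty$, uniformly for bounded $q$.
\end{lem}

\begin{proof}
We improve step by step the exponent $\ga\le1$ in
\begin{equation}\label{eq:holder}
\chi(p,p';q,q')\le C[p,p';q,q']^\ga .
\end{equation}
Only small cross-ratios matter. Let $|pq|=1$ and $|pp'|=\de$. Apply \eqref{eq:taylor} with $y=q$ to parallel lines through $p$ and $p'$. By stability,
$\|A(q,p)-A(q,p')\|\le C(\de^\al/h+h)$. So \eqref{eq:holder} holds with $\ga=\al/2$.

Assume \eqref{eq:holder} and put $\be=\ga(1+\al)$. Decreasing $\ga$ slightly if necessary, we may assume $\be\ne1$. Let $q$ and $q'=qe^{tw}$, $|w|=1$, lie within a small
distance $\de$ of $o$. The points $p=oe^v$ and $p'=qe^v$ are $C\de^\al$-close. Hence
$$A(q',p')A(p',q)A(q,p)A(p,q')=1+O((\de^\al|t|)^\ga).$$
The shift taking $o$ to $q$ shows that the first two factors multiply to $H_v(oe^{tw})^{-1}$. The last two multiply to $H_v(q)^{-1}H_v(q')$. Therefore
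\begin{equation}\label{eq:cocycle}
H_v(qe^{tw})=H_v(q)H_v(oe^{tw})+O((\de^\al|t|)^\ga).
\end{equation}
In particular $f(t)=H_v(oe^{tw})-1=O(t^\ga)$ satisfies $f(s+t)=f(s)+f(t)+O((s+t)^\be)$ for small $s,t\ge0$. If $\be<1$, iteration of $f(t)=f(2t)/2+O(t^\be)$ gives
$f(t)=O(t^\be)$. If $\be>1$, then $2^jf(2^{-j}t)$ converges to a bounded additive function, and so $f(t)=t\rho(v,w)+O(t^\be)$ for a uniformly bounded operator $\rho(v,w)$.

Put $\ga'=\min(\be,1)$. Sum \eqref{eq:cocycle} along an infinite broken line from $o$ to $q$. This gives $\|H_v(q)-1\|\le C|oq|^{\ga'}$. In other words,
\eqref{eq:holder} holds with exponent $\ga'$ when $p,p',q$ lie on a circle. For a general quadruple, join $p$ to $p'$ by an infinite broken line in $X_q$ and use the
triangle inequality for $\chi$. So \eqref{eq:holder} holds with exponent $\ga'$ in general. After finitely many steps we reach $\ga=1$.

Now $\be=1+\al$. The same summation, after a homothety with coefficient $1/T$, shows that the left side of \eqref{eq:expansion} is $1+T^{-1}g(q)+O(T^{-1-\al})$ for an operator
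$g(q)$. By \eqref{eq:holder} the function $g$ is Lipschitz. By \eqref{eq:cocycle}, $g(qe^{tw})=g(q)+t\rho(v,w)$ for $t\ge0$. By \eqref{eq:tangent}, the derivative of $g$ along a circle with unit
velocity $w$ is $\rho(v,w)$. Lemma~\ref{lem:affine} shows that each matrix coefficient of $g$ belongs to $V$. Hence $\rho(v,\cdot)$ extends linearly and
$g(q)=\rho(v,\pi(q))$. The operators are skew-adjoint since $H_v$ is orthogonal.
\end{proof}

\subsection{The curvature tensor}

An inversion exchanging $\om$ and $o$ preserves the circles through these points with their orientations. So it induces $\tau_{o\om}$ on $V_\om$ and $\tau_{\om o}$ on $V_o$. By
Lemma~\ref{lem:shifts}, $\rho$ does not depend on the base point. It is natural under automorphisms preserving $\cC$. Hence all the $\tau_{pq}$, and so all the $A(p,q)$, preserve $\rho$.

Apply the inversion of radius 1 at $o$ to the quadrilateral with vertices $\om$, $o$, $oe^v$, $oe^{tw}$, where $t>0$. It yields $H_v(oe^{tw})=H_{-w}(oe^{-tv})^{-1}$. Thus
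$\rho(v,w)=\rho(-w,v)$ for unit vectors. It follows that $\rho$ extends to a bounded bilinear map, which is skew-symmetric. Put
$$R(w,v)=\tfrac12\rho(v,w),\qquad K_vw=R(w,v)v .$$
For a Euclidean space, $R(u,x)w=\ip xwu-\ip uwx$.

\begin{pro}\label{pro:curvature}
(1) If $p$ moves along a circle with velocity $u$, then
$$\tfrac d{dt}A(p,q)=2R(u,\xi(p,q))A(p,q).$$
(2) Each operator $R(u,w)$ is a derivation of the tensor $R$.

\noindent
(3) For unit $v$ the operator $K_v$ is self-adjoint, and $K_v\ge1$ on $v^\perp$. Uniformly for unit $w\perp v$,
$$2T\big(\dist(oe^w,oe^{Tv})-T\big)=\ip{K_vw}w+O(T^{-\al}).$$
(4) $\ip{R(a,b)c}d=\ip{R(c,d)a}b$ for all $a,b,c,d\in V$.
\end{pro}

\begin{proof}
(1) By \eqref{eq:tangent} and Lemma~\ref{lem:holonomy} we may assume that $p=c(0)$ moves along a line $c$. In $X_p$ the point $c(t)$ lies at parameter $-1/t$ on the line through $\om$ with
direction $\tau_{p\om}u$. Formula \eqref{eq:expansion} in $X_p$, conjugated by $\tau_{\om p}$, reads $A(c(t),q)A(q,p)=1-t\rho(u,\xi(p,q))+o(t)$.

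(2) The operators $A(p,q)$ preserve $R$, and $\xi(p,q)$ takes all nonzero values. So (2) follows from (1).

(3) Let $c(t)=oe^{tv}$, let $q$ be bounded, and put $r(t)=|qc(t)|=t-b_c(q)+O(1/t)$. By \eqref{eq:expansion},
$A(q,c(t))v=v-2t^{-1}K_v\pi(q)+O(t^{-1-\al})$. By \eqref{eq:mixed}, $\xi(q,c(T))=-\int_T^\infty r^{-2}A(q,c(t))v\,dt$. Hence the nonnegative function
$f_T(q)=|qc(T)|-T+b_c(q)$, which vanishes at $o$, satisfies
$$T\nabla f_T(q)=K_v\pi(q)+O(T^{-\al}).$$
Therefore $\int\ip{K_vx}{dx}\ge0$ along every polygonal path in $V$ starting at $0$. Taking a parallelogram with both orientations, we see that $K_v$ is self-adjoint. Taking a segment, we get the
stated formula. Since $\dist(oe^w,oe^{Tv})\ge|w-Tv|$, it implies $K_v\ge1$ on $v^\perp$.

(4) The difference of the two sides is skew in $(a,b)$ and in $(c,d)$. By (3) it vanishes for $b=c$. So it is alternating, and thus unchanged when the two pairs are exchanged. By its definition it changes sign under this exchange.
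\end{proof}

\section{Finite dimensional subspaces}\label{sect:subspaces}

We use the following result, which is the implication (3)$\Rightarrow$(2) of \cite[Theorem~1.2]{FL}.

\begin{thm}[Freeman--Le~Donne]\label{thm:FL}
Let $Y$ be an unbounded, locally compact, complete, connected metric space with a transitive isometry group. Assume that for some $o\in Y$ there is a homeomorphism $\phi$ of $Y\setminus o$ with
$|\phi(x)\phi(y)|=|xy|/(|xo||yo|)$. Then $Y$ is isometric to $\Heis(F)$, for some $F$ of finite dimension, with the Kor\'anyi metric raised to a power in $(0,1]$.
\end{thm}

\subsection{Integration of invariant subspaces}

Let $X$ be admissible. A closed subspace $W\subset V$ is {\em invariant} if $R(W,W)W\subset W$. A {\em $W$-path} is a path with velocities in $W$. We put
$$L(u,x)=R(u,x)-\ip ux\id .$$

\begin{lem}\label{lem:invariant}
If $W$ is invariant and distinct points $p$, $q$ are joined by a $W$-path, then $A(p,q)W=W$.
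\end{lem}

\begin{proof}
Let $p(s)$, $0\le s\le l$, be a $W$-path from $q$ to $p$ with unit velocity $u(s)$. Let $c(t)=qe^{tv}$ for a unit $v\in W$. For small real $z\ne0$ and $t=1/z$, put
$$\Theta(s,z)=t^2\,\frac{A(p(s),c(t))v}{|p(s)c(t)|^2}.$$
By \eqref{eq:mixed}, $\xi(p(s),c(t))=-\int_0^z\Theta(s,z')\,dz'$. So Proposition~\ref{pro:curvature}(1) gives
$$\p_s\Theta=-2L\Big(u(s),\int_0^z\Theta\,dz'\Big)\Theta,\qquad\Theta(0,z)=v .$$
Regard this as an ordinary differential equation in the Banach space of bounded holomorphic maps from the disc $|z|<z_0$ to $W\otimes\C$. Its right side is quadratic, with norm at most $Cz_0$. For small $z_0$ it therefore has
a solution on $[0,l]$. By Gronwall's inequality this solution coincides with $\Theta$ for real $z$. Thus $\xi(p,c(1/z))$ is analytic near $z=0$ and takes values in $W$ there.

First take $W=V$. By Lemma~\ref{lem:arc} any two points are joined by a path. So for every $p\ne\om$ and every circle through $\om$, the projection of this circle by $\pi_p$ is real analytic near $\om$. Any point other than $p$ can play the
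role of $\om$. Hence $\pi_p$ is analytic along every circle, away from $p$.

Return to a general $W$. If $p\notin c$, analyticity gives $\xi(p,c(t))\in W$ for all $t$, and differentiation at $t=0$ gives $A(p,q)v\in W$. If $p\in c$, then $A(p,q)v=v$. Finally exchange $p$ and $q$.
\end{proof}

Let $N_W\subset N$ be the closure of the set of endpoints of $W$-paths starting at $o$. It is a closed subgroup, invariant under the homotheties at $o$.

\begin{pro}\label{pro:subgroup}
Let $W\ne0$ be invariant and finite dimensional. Then $W$ carries a $\K$-Hermitian structure, compatible with its scalar product, for which there is an isometric isomorphism $N_W\to\Heis(W)$ taking $e^w$ to $(w,0)$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:invariant} and continuity, $A(p,q)W=W$ for all distinct $p,q\in N_W$. So Lemma~\ref{lem:broken} holds inside $N_W$, with all $w_i\in W$. It shows that the endpoints of broken $W$-lines are dense in $N_W$. It also shows that the unit ball of $N_W$
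lies within distance $1/2$ of the compact set of products $e^{w_1}\cdots e^{w_n}$ with $w_i\in W$, $|w_i|\le C$. Iterating with shifts and homotheties, we see that balls in $N_W$ are totally bounded. Thus $N_W$ is locally compact. It is also complete, connected, unbounded and homogeneous.

Let $\phi$ be the inversion of radius 1 at $o$. It induces $\tau_{o\om}$ on $V$, and therefore takes a direction $w$ at $x\ne o$ to the direction $A(\phi(x),o)w$ at $\phi(x)$. Since $\phi^2=\id$, we have $A(\phi(x),o)=A(x,o)^{-1}$. For $x\in N_W$ this operator preserves $W$.
Consider a broken $W$-line which starts at $o$ and does not return to $o$. The end of its first edge is mapped by $\phi$ to a point of the same line. The remaining edges are mapped to a $W$-path. By density, $\phi$ preserves $N_W\setminus o$.

Theorem~\ref{thm:FL} now gives an isometry $\iota:N_W\to\Heis(F)$, and we may assume $\iota(o)=(0,0)$. The power is 1, because $N_W$ contains geodesics. The geodesic lines of $\Heis(F)$ are the curves $t\mapsto g\cdot(ty,0)$ with $|y|=1$, and the Busemann function of such a line is
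$(x,\zeta)\mapsto\operatorname{Re}(y|x)$, up to a constant. An isometry preserves Busemann functions and slopes. Hence $\iota(xe^w)=\iota(x)\cdot(jw,0)$ for a map $j:W\to F$ which preserves scalar products, and so is linear. By density of broken lines, $j$ is onto and $\iota$ is a group isomorphism.
\end{proof}

\begin{lem}\label{lem:plane}
Let $v$, $w$ be orthonormal and $K_vw=\la w$. Then $W=\operatorname{span}(v,w)$ is invariant, $N_W$ is $\R^2$ or $\Heis(\C)$, and $\la=1$ or $3$ respectively.
\end{lem}

\begin{proof}
Let $D=R(u,v)$. Since $D$ is a derivation, $\ip{R(w,v)v}w$ does not change when $e^{tD}$ is applied to $v$ and $w$. Differentiating and using Proposition~\ref{pro:curvature}(4), we get $\ip{K_vw}{Dw}+\ip{K_wv}{Dv}=0$. The first term vanishes. The vector $Dv=K_vu$ runs over $v^\perp$, because $K_v\ge1$ there.
So $K_wv$ is a multiple of $v$, and $W$ is invariant. By Proposition~\ref{pro:subgroup}, $N_W$ is $\R^2$ or $\Heis(\C)$. In these groups $\dist(e^w,e^{Tv})^4$ equals $(T^2+1)^2$ and $(T^2+1)^2+4T^2$ respectively. Proposition~\ref{pro:curvature}(3) gives the value of $\la$.
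\end{proof}

From now on $X$ is as in Theorem~\ref{thm:main} or \ref{thm:cont}. Then $X$ and $X^*$ are both admissible. By the uniform formula in Proposition~\ref{pro:curvature}(3), the operator $K_v$ of $X^*$ is the ultrapower of the operator $K_v$ of $X$. So each spectral value of the latter on $v^\perp$ is an eigenvalue of the former.
Lemma~\ref{lem:plane} for $X^*$ shows that this spectrum is contained in $\{1,3\}$. In particular, {\em $V$ is spanned by eigenvectors of $K_v$.}

\subsection{The Clifford structure}

Define operators $B(u,w)=-B(w,u)$ by
\begin{align*}
B(u,w)x&=L(w,x)^*u-L(u,x)^*w\\
&=R(u,x)w-R(w,x)u+\ip uxw-\ip wxu .
\end{align*}
By Proposition~\ref{pro:curvature}(4) they are skew-adjoint, and $\ip{B(u,w)x}y=\ip{B(x,y)u}w$. For unit $v$ and $u\perp v$ we have $B(u,v)v=K_vu-u$. Direct substitution gives
\begin{equation}\label{eq:RfromB}
R(u,x)w=\ip xwu-\ip uwx+\tfrac12\big(B(u,x)w+B(w,x)u+B(u,w)x\big).
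\end{equation}
Let $\fz$ be the linear span of the operators $B(u,w)$.

\begin{lem}\label{lem:identity}
For all $a,x\in V$ and $z\in\fz$,
$$[R(a,x),z]+2\ip axz+B(a,zx)=0 .$$
\end{lem}

\begin{proof}
For $q\ne p$ write $\xi=\xi(q,p)$ and $\wh A=A(q,p)/|qp|^2$. Let $\p_u$ be the derivative in $q$ along $qe^{tu}$. Let a dot denote the derivative in $p$ along a line with direction $y$. By \eqref{eq:mixed} and Proposition~\ref{pro:curvature}(1),
$$\dot\xi=\wh Ay,\qquad\p_u\wh A=2L(u,\xi)\wh A .$$
Integrate the first equation along a ray from $p$ which misses $q$, and differentiate under the integral. This shows that $\p_u\xi$ exists, is continuous, and satisfies $(\p_u\xi)\dot{}=2L(u,\xi)\dot\xi$.

The function $f(q)=\ip{\xi(p,q)}y$ satisfies $\p_af=\ip a{\wh Ay}$. So it has continuous derivatives along lines up to order three. Put $D=[\p_u,\p_w]$ and $z=B(u,w)$. Then $Df=-2\ip{z\xi}{\wh Ay}$, and $D\wh A=\La\wh A$ with
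$$\La=2L(w,\p_u\xi)-2L(u,\p_w\xi)+4[L(w,\xi),L(u,\xi)].$$
Hence $[\p_a,D]f=-\ip Y{\wh Ay}$, where
$$Y=2z\,\p_a\xi+4L(a,\xi)^*z\xi+\La^*a .$$
The derivation property of $R$ can be written as
$$[L(a,b),L(c,d)]=L(c,L(a,b)d)-L(L(a,b)^*c,d).$$
With it, all terms but two in $\dot\La$ cancel:
$$\dot\La=4L\big(L(u,\xi)^*w-L(w,\xi)^*u,\dot\xi\big)=-4L(z\xi,\dot\xi).$$
Therefore
\begin{align*}
\dot Y&=4\big(zL(a,\xi)\dot\xi+L(a,\xi)^*z\dot\xi+L(a,\dot\xi)^*z\xi-L(z\xi,\dot\xi)^*a\big)\\
&=-4\big([R(a,\xi),z]+2\ip a\xi z+B(a,z\xi)\big)\dot\xi .
\end{align*}
Denote the operator in the last parentheses by $I(a,u,w)$. It is trilinear, and skew in $u$, $w$. The vectors $\xi\ne0$ and $\dot\xi$ can be prescribed freely. So if a sum of commutators $[\p_a,[\p_u,\p_w]]$ annihilates all the functions $f$, then the corresponding sum of the $I(a,u,w)$ vanishes for every $\xi$.

Let $v$ be a unit vector and $u\perp v$ an eigenvector of $K_v$. On each coset of the subgroup $\R^2$ or $\Heis(\C)$ of Lemma~\ref{lem:plane} we have $[\p_v,[\p_u,\p_v]]f=0$. Hence $I(v,u,v)=0$. By linearity this holds for all $u$, so $I$ is alternating. By the Jacobi identity its cyclic sum vanishes. Thus $I=0$.
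\end{proof}

\begin{pro}\label{pro:finite}
Every finite subset of $V$ lies in a finite dimensional invariant subspace.
\end{pro}

\begin{proof}
Let $x$ be a unit vector. Lemma~\ref{lem:identity} with $a=x$ gives $B(zx,x)=2z$ for $z\in\fz$. Hence
$$\ip{B(u,w)x}{zx}=\ip{B(x,zx)u}w=2\ip{zw}u$$
does not depend on $x$. So $\ip z{z'}=\ip{zx}{z'x}$ is a scalar product on $\fz$ independent of $x$, and $z^2=-|z|^2\id$.

Let $z,z'\in\fz$ be orthonormal, so that $zz'=-z'z$, and put $\zeta=B(z'x,zx)$. From $B(z'x,x)=2z'$ we get $R(z'x,x)x=3z'x$. By \eqref{eq:RfromB},
$$R(z'x,x)zx=z'zx+zz'x+\tfrac12\zeta x=\tfrac12\zeta x .$$
Apply the identity of Lemma~\ref{lem:identity}, with $a=z'x$, to the vector $x$. It gives $\frac32\zeta x=3zz'x$. Thus $zz'x\in\fz x$, which is the $J^2$-condition.

Consequently the rule $(f\cdot g)x=f(gx)$ defines on $\R\id\oplus\fz$ a unital algebra with a multiplicative Euclidean norm. By Hurwitz's theorem, which does not require finite dimension as an assumption \cite{Ka}, such an algebra has dimension at most 8. So $\fz$ generates a finite dimensional Clifford algebra of operators. Every finite
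set then lies in a finite dimensional $\fz$-invariant subspace, and this subspace is invariant by \eqref{eq:RfromB}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:cont}}

By Proposition~\ref{pro:finite}, the finite dimensional invariant subspaces $W$ form a directed family with union $V$. By Lemma~\ref{lem:broken}, the union $N_0$ of the groups $N_W\cong\Heis(W)$ is dense in $X_\om$. If $\dim V<\infty$, then $X_\om=N_V$, and we are done.

Let $\dim V=\infty$. The commutator subgroup of $N_W$ is a Euclidean space $\im\K$, whose norm is the square of the distance from $o$. Inclusions $W\subset W'$ induce linear isometric embeddings of these spaces. Their dimensions are at most 7, so they coincide for all sufficiently large $W$. This determines $\K$, and $\K\ne\Oc$ because $\dim W$ is unbounded.

The maps $\im(u|w)$ on the various large $W$ are determined by the group commutators. So they define a single skew bilinear map $V\times V\to\im\K$. With it, $N_0=V\times\im\K$ has the product and the metric given by the formulas in the introduction.

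For $\zeta\in\im\K$ define $J_\zeta$ on $V$ by $\ip{J_\zeta u}w=\ip\zeta{\im(u|w)}$. The compression of $J_\zeta$ to each large $W$ is multiplication by $\zeta$, and so multiplies norms by $|\zeta|$. As this holds for all large $W$, the operator $J_\zeta$ preserves each of them. Thus the $\K$-structures of the spaces $W$ are compatible. They make $V$ a Hilbert space over $\K$, and $N_0=\Heis(V)$.
This space is complete, so it is all of $X_\om$. Hence $X$ is M\"obius equivalent to $\Heis(V)\cup\infty$. If $X$ is separable, then so is $V=\pi(X_\om)$.
\qed

\begin{thebibliography}{CDKR}

\bibitem[BS]{BS} S.~Buyalo, V.~Schroeder, M\"obius characterization of the boundary at infinity of rank one symmetric spaces, Geom. Dedicata 172 (2014), 1--45; arXiv:1211.3237.

\bibitem[CDKR]{CDKR} M.~Cowling, A.~Dooley, A.~Kor\'anyi, F.~Ricci, $H$-type groups and Iwasawa decompositions, Adv. Math. 87 (1991), 1--41.

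\bibitem[Du]{Du} B.~Duchesne, Infinite dimensional Riemannian symmetric spaces with fixed-sign curvature operator, Ann. Inst. Fourier 65 (2015); arXiv:1204.6012.

\bibitem[Ef]{Ef} E.~Effros, Transformation groups and $C^*$-algebras, Ann. of Math. 81 (1965), 38--55.

\bibitem[FS1]{FS1} T.~Foertsch, V.~Schroeder, Hyperbolicity, ${\rm CAT}(-1)$-spaces and the Ptolemy inequality, Math. Ann. 350 (2011), 339--356.

\bibitem[FS2]{FS2} T.~Foertsch, V.~Schroeder, Metric M\"obius geometry and a characterization of spheres, Manuscripta Math. 140 (2013), 613--620.

\bibitem[FL]{FL} D.~Freeman, E.~Le~Donne, Toward a quasi-M\"obius characterization of invertible homogeneous metric spaces, Rev. Mat. Iberoam. 37 (2021), no.~2; arXiv:1812.03313.

\bibitem[Ka]{Ka} I.~Kaplansky, Infinite-dimensional quadratic forms admitting composition, Proc. Amer. Math. Soc. 4 (1953), 956--960.

\bibitem[Ke]{Ke} A.~Kechris, Classical Descriptive Set Theory, Springer, 1995.

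\bibitem[PS]{PS} I.~Platis, V.~Schroeder, M\"obius rigidity of invariant metrics in boundaries of symmetric spaces of rank-1, Monatsh. Math. 183 (2017); arXiv:1406.6770.

\bibitem[Ra]{Ra} Z.~Raki\'c, On duality principle in Osserman manifolds, Linear Algebra Appl. 296 (1999), 183--189.

\bibitem[Sm]{Sm} A.~Smirnov, Ptolemy spaces with strong inversions, St. Petersburg Math. J. 25 (2014), 1021--1030.

\end{thebibliography}
\end{document}
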